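\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\AF}{{\mathbb A}}
\newcommand{\OO}{{\cal O}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
\Large \bf Birational superrigidity of smooth varieties \\
with a pencil of Fano double covers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\begin{abstract}
Let $V\to\PP^1$ be a fibration with smooth total space into Fano
double hypersurfaces of index 1 and dimension $M\geq 4$, branched in
degree at least 4. We show that the $K^2$-condition alone makes $V$
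birationally superrigid. No condition of general position is imposed
on the fibers, whether smooth or singular. This removes the regularity
hypothesis from a theorem of Pukhlikov in its whole range of
dimensions and degrees. We also prove that every smooth fiber is
birationally superrigid.
\end{abstract}

\noindent CONTENTS \vspace{0.2cm}

\noindent Introduction\\
1. The method of maximal singularities\\
2. Weighted multiplicities\\
3. Divisors on a fiber and the vertical cycle\\
4. The horizontal cycle\\
5. Exclusion of maximal and supermaximal singularities\\
References

\section*{Introduction}

Pukhlikov proved in [20] that a variety with a pencil of Fano double
hypersurfaces is birationally superrigid if it is sufficiently twisted
over the base and every point of every fiber satisfies certain
regularity conditions. We prove that the second assumption can be
dropped. The ground field is $\CC$.

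\subsection{Birationally superrigid varieties}

Let $V$ be a rationally connected projective variety with
$\QQ$-factorial terminal singularities. For a movable linear system
$\Sigma$ on $V$, let $c(\Sigma)$ be the supremum of the numbers
$\varepsilon\geq 0$ such that $D+\varepsilon K_V$, $D\in\Sigma$, is
pseudoeffective. Following [20], we call $V$ {\it birationally
superrigid} if $c(\Sigma)\leq c(\Sigma')$ whenever $\Sigma$ is the
strict transform of a movable system $\Sigma'$ under a birational map
$V\dashrightarrow V'$ to a variety of the same class.

\subsection{Varieties with a pencil of double covers}

Fix integers
$$
M\geq 4,\quad m\geq 2,\quad l\geq 2,\qquad m+l=M+1,
$$
and put $\PP=\PP^{M+1}$. By a {\it Fano double hypersurface} we mean a
double cover $F\to G$ of a hypersurface $G\subset\PP$ of degree $m$,
branched over its section by a hypersurface of degree $2l$. If $H$ is
the pull-back of the hyperplane class, then $K_F=-H$ and $H^M=2m$.

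Let $X\to\PP^1$ be a $\PP$-bundle and $Q\subset X$ a smooth
irreducible divisor of relative degree $m$. Let $W\subset X$ be a
divisor of relative degree $2l$, whose class is divisible by 2 and
which cuts out a smooth divisor on $Q$. We denote by
$\sigma\colon V\to Q$ the double cover branched over $W\cap Q$, and by
$\pi\colon V\to\PP^1$ the projection. Thus $V$ is smooth. The fibration
satisfies the {\it $K^2$-condition} if
$$
K_V^2\notin\mathop{\rm Int}A^2_+V,
$$
where $A^2_+V$ is the closed cone generated by the numerical classes of
effective cycles of codimension two.

\subsection{The main result}

{\bf Theorem 1.} {\it Every fibration $V/\PP^1$ of Sec.~0.2 that
satisfies the $K^2$-condition is birationally superrigid.}
\vspace{0.2cm}

Since the general fiber is now an arbitrary smooth double
hypersurface, we need the following absolute statement as well.
\vspace{0.2cm}

{\bf Theorem 2.} {\it Let $F$ be a smooth Fano double hypersurface,
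with $M\geq 4$ and $m,l\geq 2$. For every movable system
$\Sigma\subset|nH|$ the pair $(F,\frac1n\Sigma)$ is canonical. Thus
$F$ is birationally superrigid.}
\vspace{0.2cm}

{\bf Corollary 0.1.} {\it In the situation of Theorem 1, the map $\pi$
is the only non-trivial structure of a rationally connected fibration
on $V$, and $V$ is not rational. Every birational self-map of $V$
permutes the fibers and maps a general fiber isomorphically onto its
image.}
\vspace{0.2cm}

Indeed, a system pulled back from the base of such a structure has
threshold zero. The proof of Theorem 1 shows that it is then composed
with $\pi$. The last claim follows from Theorem 2.
\vspace{0.2cm}

{\bf Remark.} The range considered in [20] is $3\leq m\leq M-1$, and
Theorem 1 covers all of it. Theorem 2 is false for $M=3$, see [11]. In
the notation of [21], the $K^2$-condition follows from the inequality
$m(4-a_X-2a_Q-2a_W)+a_Q\leq 0$. The remaining fifteen types of families
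are the subject of [21,22], which deal with their general members. We
prove no rigidity statement for fibrations that violate the
$K^2$-condition.

\subsection{Historical remarks}

The $K^2$-condition, supermaximal singularities, and the splitting of
the self-intersection of a movable system into a horizontal and a
vertical cycle are due to Pukhlikov [17]; see also Corti [3]. Theorem 1
for regular fibrations with $m\geq3$ is the main result of [20].
Theorem 2 was proved for $m=2$ in [16], for regular $F$ in [18], and
for $m\in\{3,4\}$, $M\geq 7$ by Cheltsov [1]. Regular double
hypersurfaces with singularities are studied in [7].

In [20] regularity is used to bound the multiplicities of the two
cycles by hypertangent divisors. Those bounds fail for special fibers.
For Fano varieties, conditions of general position have been removed
by means of generic projections and vanishing theorems in the work of
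Cheltsov and Park [2], Pukhlikov [19], de Fernex, Ein and
Musta\c t\u a [6], de Fernex [5], Suzuki [23] and Zhuang [24]. We borrow
the residual intersections of [19,23], the projection of the
self-intersection from [6], and the comparison of the colength of a
multiplier ideal with a number of sections from [24].

To reach all dimensions we replace the usual multiplicity of a cycle by
its multiplicity with respect to the valuation ideals of the maximal
singularity. (For weighted blow-ups such multiplicities are used in
[13].) The weighted multiplicity of the vertical cycle is bounded by
the log canonical threshold of the fiber (Proposition 2.1). The proof
adapts the comparison of valuation ideals with multiplier ideals from
[8]. For $M\geq6$ the horizontal cycle is estimated by means of all the
cones over it simultaneously (Proposition 4.2); the ideal they generate
is a variant of the ideal of Chow equations used by Koll\'ar [12].

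\section{The method of maximal singularities}

\subsection{The fibers}

Throughout the paper $d=M-1$, so that $d\geq 3$ and $m\leq d$. Fix a
fiber $F=\{t=0\}$ and put $G=\sigma(F)$. We work over an affine
neighborhood $T$ of the point $t=0$, which we shrink when necessary.
Over $T$ the variety $V$ is given by the equations
$$
f(x;t)=0,\qquad u^2=g(x;t),
$$
where $x$ are homogeneous coordinates on $\PP$ and $u$ has weight $l$.

The set $\Sing F$ is finite. Indeed, along a complete curve in $\Sing F$
the form $dt$ would be a nowhere vanishing section of the conormal
bundle $\OO(-m)\oplus\OO(-2l)$ of $V$. All points over $\Sing G$ belong
to $\Sing F$, so $\Sing G$ is finite too. The affine cone over $F$ is a
complete intersection, regular in codimension 3, and so it is factorial
by Grothendieck's theorem. Thus every effective divisor on $F$ is cut
out by a weighted homogeneous polynomial, and
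$\mathop{\rm Pic}V={\mathbb Z}K_V\oplus{\mathbb Z}F$.

\subsection{The local inequality and the proof of Theorem 1}

Let $D_1,D_2$ be effective divisors over $T$ of class $-nK_V$,
$n\geq1$, without common components. We may assume that
$F\not\subset D_1$. Write
$$
Z=\frac1{n^2}(D_1\circ D_2)=Z^h+Z^v,
$$
where $Z^v$ is supported in $F$ and the components of $Z^h$ dominate
$T$. Define $\gamma\geq 0$ by the relation $Z^v\sim_\QQ\gamma H$ on $F$.
\vspace{0.2cm}

{\bf Theorem 3.} {\it Let $E$ be an exceptional divisor over $V$ with
center in $F$ and discrepancy $a(E)$. Then}
$$
\frac1n\min_i\ord_ED_i-a(E)\leq\frac{\gamma}{2}\ord_EF.
$$

In the language of [17], there are no supermaximal singularities.
Theorems 2 and 3 are proved in Section 5.
\vspace{0.2cm}

{\bf Proof of Theorem 1.} Let $\Sigma\subset|-nK_V+kF|$ be the strict
transform of $\Sigma'$. Restriction to a fiber gives $c(\Sigma)\leq n$.
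We show that $c(\Sigma')\geq n$, and may assume that $n\geq1$. Take
general $D_1,D_2\in\Sigma$ and let $\gamma_t$ be the number $\gamma$ for
the fiber $F_t$. Put $H_F=(-K_V\cdot F)$. Then
$$
Z^h\equiv K_V^2-\delta H_F,\qquad \delta=\sum_t\gamma_t-\frac{2k}{n}.
$$
For $N\gg0$ the class $K_V^2+2NH_F$ is the square of an ample class, so
it lies in the interior of $A^2_+V$ (see [9]). If $\delta>0$, then
$K^2_V$ lies strictly between this class and $Z^h$, contrary to the
$K^2$-condition. Hence $\delta\leq0$.

Let $\widetilde V$ be a common resolution of $V$ and $V'$, and
$\widetilde\Sigma$ the strict transform of $\Sigma$. By Theorem 2,
applied to a general fiber, $\ord_E\Sigma\leq na(E)$ for every
exceptional divisor $E$ that dominates $\PP^1$. Theorem 3 applies to
the other exceptional divisors. Therefore
$K_{\widetilde V}+\frac1n\widetilde\Sigma$ is numerically the sum of an
effective divisor and the pull-back of $-\frac\delta2F$. Pushing it
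forward to $V'$, we get $c(\Sigma')\geq n$. Q.E.D.

\subsection{Multiplier ideals}

In this subsection $X$ is a normal Gorenstein variety, and $A_X(v)$ is
the log discrepancy of a divisorial valuation $v$. Let $\Delta$ be a
non-negative rational combination of effective Cartier divisors and
linear systems. The ideal $\JJ(X,\Delta)$ consists of the functions
$\varphi$ with $v(\varphi)>v(\Delta)-A_X(v)$ for all $v$. We write
$\Delta^-=(1-\varepsilon)\Delta$, where $\varepsilon>0$ is small and
tends to zero at the end of each argument. We use the following facts,
see [14, Ch.~9].

\begin{itemize}
\item[(N)] (Nadel vanishing.) If $X$ is projective over an affine
variety, $L$ is Cartier and $L-K_X-\Delta$ is ample, then
$H^0(X,L)\to H^0(L\otimes\OO_X/\JJ(X,\Delta))$ is surjective.

\item[(R)] (Restriction.) Let $S\subset X$ be a normal Cartier divisor
to which $\Delta$ can be restricted. Every local section of
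$\JJ(S,\Delta|_S)$ lifts to a local section $\varphi$ of
$\JJ(X,\Delta)$ such that
$$
v(\varphi)\geq v(\Delta)+v(S)-A_X(v)\quad\mbox{for all }v.
$$
This is what the proof of [14, Theorem 9.5.1] by local vanishing gives;
that proof does not use smoothness. In particular, if $S$ is smooth and
$(S,\Delta|_S)$ is log canonical, then $(X,S+\Delta)$ is log canonical
near $S$ (inversion of adjunction).

\item[(B)] (Bertini.) If $S$ is a general member of a linear system,
then outside the base locus $\JJ(S,\Delta|_S)=\JJ(X,\Delta)\OO_S$, and
$\JJ(X,\Delta+bS)=\JJ(X,\Delta)$ for $0\leq b<1$.
\end{itemize}

At a smooth point where $\mult\Delta\leq1$ the pair $(X,\Delta)$ is
canonical and log canonical.

\section{Weighted multiplicities}

\subsection{The weights of a valuation}

Let $v=\ord_E$ be a divisorial valuation, $\OO_v$ its ring and $\varpi$
a uniformizer. Let $\Omega$ be the free $\OO_v$-module of 1-forms with
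logarithmic poles along $E$. For algebraically independent
$f_1,\dots,f_k\in\OO_v$, let
$$
A(f_1,\dots,f_k)
$$
be the order of vanishing of $df_1\wedge\dots\wedge df_k$ in
$\bigwedge^k\Omega$. The restriction of $v$ to a subfield is trivial or
a multiple of a divisorial valuation, and in characteristic zero its
logarithmic forms generate a saturated submodule of $\Omega$. Hence
$A(f_*)$ is the log discrepancy of $v|_{\CC(f_*)}$ over the affine space
with the coordinates $f_*$. Since $d\varphi\in\varphi\Omega$, we have
\begin{equation}\label{wedge}
A(\varphi,f_*)\geq v(\varphi)+A(f_*).
\end{equation}
Let $y$ be transcendental over $\CC(f_*)$ and $w=A(y,f_*)-A(f_*)$. By
(\ref{wedge}), the derivation $\partial/\partial y$ of $\CC(y,f_*)$
lowers $v$ by at most $w$. Differentiating $j$ times, we get
\begin{equation}\label{lead}
v(b_jy^j+\dots+b_0)\leq v(b_j)+jw,\qquad b_i\in\CC(f_*).
\end{equation}

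Now let the center of $v$ be a closed point $o$ of a smooth variety of
dimension $N$, with local ring $(\OO,\fm)$. The differentials of the
elements of $\OO$ generate a submodule of $\Omega$. Denote its
elementary divisors by $\varpi^{w_i}$, where $w_1\geq\dots\geq w_N$. We
call the $w_i$ the {\it weights} of $v$. For general local coordinates
$y_1,\dots,y_N$ we have
$$
A(y_i,\dots,y_N)=w_i+\dots+w_N.
$$
In particular, the log discrepancy of $v$ is $A=\sum w_i$, and
$w_N=v(\fm)$. By (\ref{wedge}), every $\partial/\partial y_i$ lowers $v$
by at most $w_1$, so that
\begin{equation}\label{izumi}
v(\varphi)\leq w_1\mult_o\varphi\quad\mbox{for }\varphi\in\OO.
\end{equation}
Give the monomial $y^\alpha$ the weight $\sum w_i\alpha_i$. By
(\ref{lead}), the value of $v$ on a polynomial is at most the weight of
its lexicographically leading monomial. Therefore, for an ideal
$J\subset\OO$,
\begin{equation}\label{count}
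v(J)>\chi\ \Longrightarrow\ \dim\OO/J\geq
\sharp\{\mbox{monomials of weight}\leq\chi\}.
\end{equation}

\subsection{Colengths}

Let $c(k,h)$ be the infimum of the log canonical thresholds of the
ideals of colength at most $h$ at a smooth point of dimension $k$. By
the Lefschetz principle, it bounds such thresholds from below over
every field of characteristic zero.
\vspace{0.2cm}

{\bf Lemma 2.1.} {\it We have $c(1,h)=1/h$, $c(2,7)\geq\frac23$,
$c(5,7)\geq\frac52$, and $c(k,2^{k-1})\geq2$ for $k\geq4$.}
\vspace{0.2cm}

{\bf Proof.} The first claim is clear. By (\ref{count}), to prove that
$c(k,h)\geq c$ it suffices to find $h+1$ monomials of weight at most
$A/c$ for arbitrary weights.

For $c(2,7)$ take $1,y_2,y_2^2,y_2^3,y_1,y_1y_2,y_1y_2^2$. Add $y_1^2$
if $w_1\leq3w_2$, and $y_2^4$ otherwise.

For $c(5,7)$ take $1,y_3,y_4,y_5,y_5^2,y_4y_5$. Add $y_1,y_2$ if
$w_1\leq\frac25A$. Otherwise $w_2+\dots+w_5<\frac35A$, and we add
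$y_3y_5$ and $y_4^2$.

For the last claim take $y_k^2$ and the lighter member of each pair of
complementary square-free monomials. Q.E.D.
\vspace{0.2cm}

We apply these numbers to families by means of the next lemma.
\vspace{0.2cm}

{\bf Lemma 2.2.} {\it Let $v$ be non-trivial on $K=\CC(f_*)$. Let
$\OO\subset\OO_v$ be a subring, and let $y_1,\dots,y_k\in\OO$ be
algebraically independent over $K$, with $v(y_i)>0$. Let $J\subset\OO$
be the ideal generated by the elements with $v\geq\chi$ and by the
elements of $\OO\cap K$ with $v>0$. If $\OO/J$ is generated by $h$
elements as a module over $\OO\cap K$, then}
$$
c(k,h)\,\chi\leq A(y_*,f_*)-A(f_*).
$$

{\bf Proof.} We may assume that $\chi>0$. Let $\OO_K$ be the valuation
ring of $K$. Its maximal ideal acts nilpotently on
$\OO_v/\{v\geq\chi\}$. Hence the $\OO_K$-submodule generated there by
the image of $\OO$ has $h$ generators. Since $\OO_K$ is a discrete
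valuation ring, so does its submodule $\OO_K[y_*]/I$, where $I$ is the
ideal of the polynomials with $v\geq\chi$. Thus the restriction of $I$
to the closed fiber $S$ of $\AF^k_{\OO_K}$ is supported at the origin
and has colength at most $h$. By inversion of adjunction, the pair
$(\AF^k_{\OO_K},S+c(k,h)I)$ is log canonical. The log discrepancy of
$v$ with respect to $(\AF^k_{\OO_K},S)$ is $A(y_*,f_*)-A(f_*)$. Q.E.D.

\subsection{The weighted multiplicity of a cycle}

Let $v$ be centered at a closed point $o$ of a smooth $N$-dimensional
variety $U$, and put $\fa_k=\{\varphi\in\OO\mid v(\varphi)\geq k\}$. For
an irreducible subvariety $B$ of dimension $j$ set
$$
e(B)=\lim_{k\to\infty}\frac{e(\fa_k\OO_B)}{k^j}
=\lim_{k\to\infty}\frac{\dim\OO_B/\fa_k\OO_B}{k^j/j!},
$$
where $e(\fa_k\OO_B)$ is the Samuel multiplicity. Both limits exist and
are equal, see [15, Theorem 3.8] and [4]. Extend $e$ to cycles by
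linearity. By (\ref{count}),
\begin{equation}\label{vol}
e(U)\geq(w_1\cdots w_N)^{-1}.
\end{equation}
The {\it weighted multiplicity} of a cycle $B$ is
$\mult_vB=e(B)/e(U)$.
\vspace{0.2cm}

{\bf Lemma 2.3.} {\it {\rm(i)} For a divisor $D$ we have
$\mult_vD=v(D)$.

{\rm(ii)} If effective divisors $D_1,D_2$ have no common components,
then $\mult_v(D_1\circ D_2)\geq\min_iv(D_i)^2$.

{\rm(iii)} Let $y,f_1,\dots,f_{N-1}$ be local coordinates at $o$ and
$w=A-A(f_*)$. Let $B$ be an effective cycle of codimension 2 whose germ
at $o$ is finite over $\AF^{N-1}$ via $f_*$. If $B'$ is a divisor on
$\AF^{N-1}$ which is not smaller than the direct image of this germ,
then $\mult_vB\leq w\,v(B')$.

{\rm(iv)} For an effective cycle $B$ of codimension 2 we have
$\mult_vB\leq w_1w_2\mult_oB$.}
\vspace{0.2cm}

{\bf Proof.} (i) For a prime divisor $D$ we have
$\dim\OO_D/\fa_k\OO_D=\dim\fa_{k-v(D)}/\fa_k$. Now sum over $k$.

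(ii) Let $\nu=\min v(D_i)>0$, and let $k$ be divisible by $\nu$. The
equations of the divisors $\frac k\nu D_i$ belong to $\fa_k$. Together
with $N-2$ general elements of $\fa_k$ they generate an ideal of
multiplicity at least $e(\fa_k)$. So the multiplicity of $\fa_k$ on
$(D_1\circ D_2)$ is at least $(\nu/k)^2e(\fa_k)$.

(iii) Denote by $\OO'$, $\fa'_k$, $e'$ the corresponding objects on
$\AF^{N-1}$. Since $\fa'_k\OO\subset\fa_k$, the projection formula and
(i) give $e(B)\leq e'(B')=v(B')e'(\AF^{N-1})$. By (\ref{lead}),
$$
\dim\OO/\fa_k\geq\sum_{j\geq0}\dim\OO'/\fa'_{k-jw},
$$
so that $e(U)\geq e'(\AF^{N-1})/w$.

(iv) Apply (iii) to a general linear projection of $U$. Then $w=w_1$,
the image of $B$ has multiplicity $\mult_oB$, and the largest weight of
the restricted valuation is $w_2$. Now use (\ref{izumi}). Q.E.D.

\subsection{Cycles contained in a hypersurface}

Keep the notation of Sec.~2.3, and let $F\ni o$ be a normal prime
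divisor on $U$.
\vspace{0.2cm}

{\bf Proposition 2.1.} {\it Let $R\subset F$ be a prime divisor with a
local equation $q\in\OO_F$. Let $y\in\OO_F$ be either 1 or a local
equation of a prime divisor. Let $0<c\leq b\leq1$ be rational numbers
such that
$$
c\,\xi(q)<A_F(\xi)+b\,\xi(y)
$$
for all divisorial valuations $\xi$ of $F$ whose center contains $o$.
Then for every $\rho^*\geq\max\{0,A-v(F)\}$ we have}
$$
c\,e(R)\leq\rho^*e(F)+b\,e(\dv y).
$$

{\bf Proof.} Put $\fb_k=\fa_k\OO_F$. For $0\neq\varphi\in\OO_F$, let
$\nu(\varphi)$ be the largest $k$ with $\varphi\in\fb_k$. Lift
$\varphi$, $q\varphi$, $y\varphi$ to functions on $U$ on which $v$ takes
the values $\nu(\varphi)$, $\nu(q\varphi)$, $\nu(y\varphi)$. Let
$\Delta$ be the combination of their divisors with the coefficients
$b-c$, $c$, $1-b$. Then
$$
\Delta|_F=\dv\varphi+cR+(1-b)\dv y,
$$
and the hypothesis says that $y\varphi\in\JJ(F,\Delta|_F)$. By (R) we
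get $\nu(y\varphi)\geq v(\Delta)-\rho^*$, that is,
\begin{equation}\label{filt}
b\,\nu(y\varphi)\geq(b-c)\nu(\varphi)+c\,\nu(q\varphi)-\rho^*.
\end{equation}
As $\rho^*\geq0$, this remains true with $\min\{k,\nu\}$ in place of
$\nu$.

Fix $k$. For each $s\in\{1,q,y\}$ the ideals $(\fb_j:s)$, $j\leq k$,
define a filtration of $\OO_F/\fb_k$. Put
$S(s)=\sum_{j=1}^k\dim(\fb_j:s)/\fb_k$. For any basis $\{\varphi_i\}$ of
$\OO_F/\fb_k$ we have $\sum_i\min\{k,\nu(s\varphi_i)\}\leq S(s)$, with
equality if the basis is compatible with the filtration. Choose a basis
compatible with the two filtrations for $s=1$ and $s=q$. Summing
(\ref{filt}) over this basis, we get
$$
c(S(q)-S(1))\leq b(S(y)-S(1))+\rho^*\dim\OO_F/\fb_k.
$$
Finally, $S(s)-S(1)=\sum_{j\leq k}\dim\OO_F/(\fb_j+(s))$. Divide by
$k^{N-1}/(N-1)!$ and let $k\to\infty$. Q.E.D.

\section{Divisors on a fiber and the vertical cycle}

We return to the situation of Sec.~1.1, 1.2. In Sections 3 and 4, $v$
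is a divisorial valuation of $V$ centered at a closed point $o\in F$,
and $p=\sigma(o)$. Its weights are $w_1\geq\dots\geq w_{M+1}$ and its
log discrepancy is $A$. Put
$$
\theta=\frac1n\min_iv(D_i),\quad \tau=v(t),\quad \rho=A-\tau,\quad
\Gamma=\gamma\tau.
$$
By Lemma 2.3 (ii),
\begin{equation}\label{basic}
\theta^2\leq\mult_vZ^h+\mult_vZ^v.
\end{equation}

\subsection{Multiplicities along surfaces}

For subvarieties in the smooth locus of an ordinary complete
intersection, bounds of the following kind are proved in [19,23]. We
need them also for surfaces passing through singular points of the
fiber. Here the smoothness of the total space is used.
\vspace{0.2cm}

{\bf Lemma 3.1.} {\it For every $D\in|kH|$ on $F$ and every irreducible
surface $S\subset F$ we have $\mult_SD\leq k$.}
\vspace{0.2cm}

{\bf Proof.} We set $t=0$ in $f$ and $g$. Let ${\cal T}$ be the total
space of $\OO_S(H)$, with points $(x,u,s)$. Take a general vector
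${\bf a}\in\CC^{M+2}$ and a general form $b(x)$ of degree $l-1$, and put
$$
\phi(x,u,s)=(x+s{\bf a},\,u+sb(x)).
$$
The pull-backs of $f$ and $u^2-g$ have the form $sf'$ and $sg'$. As a
polynomial in $s$, the function $f'$ has degree $m-1\geq1$ and leading
coefficient $f({\bf a})\neq0$. So $\{f'=0\}$ is a projective surface,
finite over $S$, and $\{f'=g'=0\}$ contains a complete irreducible
curve $C$. The map $\phi\colon C\to F$ is a morphism, and $s$ is a
section of $\phi^*H$.

At a fixed point with $s\neq0$, the value of $\phi$ is a surjective
affine function of $({\bf a},b)$. The cone over $D$ has codimension 3 in
$\CC^{M+3}$, and $\dim{\cal T}=3$. Hence only finitely many points with
$s\neq0$ are mapped into $D$. At a point with $s=0$, the equations
$f'=g'=0$ impose two independent linear conditions on $({\bf a},b)$ if
$F$ is smooth there. They impose at least one condition in any case,
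because $V$ is smooth. Hence $C\cap\{s=0\}$ is a finite set of smooth
points of $F$, and $\phi(C)\not\subset D$.

At each of these points, $\phi$ and the projection $C\to S$ are two maps
to the smooth locus of $F$ that agree modulo $s$. Therefore
$\phi^*D\geq(\mult_SD)\dv s$ on the normalization of $C$. It remains to
compare the degrees. Q.E.D.
\vspace{0.2cm}

{\bf Lemma 3.2.} {\it Let $U$ be either $Q$ or $G\setminus\Sing G$, and
let $j\in\{1,2\}$. Let $B$ be an effective cycle of codimension $j$ on
$U$ such that $G\cap\Supp B$ has codimension $j$ in $G$. Assume that
$(B\cdot S)=k\deg S$ for all complete $j$-dimensional subvarieties
$S\subset U\cap G$. Then $\mult_SB\leq k$ for all such $S$.}
\vspace{0.2cm}

{\bf Proof.} Let ${\cal T}$ be the total space of $\OO_S(1)^{\oplus j}$,
with fiber coordinates $s_i$. Take general vectors ${\bf a}_i$ and put
$$
x^{(0)}=x,\quad x^{(i)}=x^{(i-1)}+s_i{\bf a}_i,\quad
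f_i'=\frac{f(x^{(i)})-f(x^{(i-1)})}{s_i}.
$$
The equations $f'_1=\dots=f'_j=0$ define a cycle ${\cal R}$, finite of
degree $(m-1)^j$ over $S$. The map $\phi=x^{(j)}$ sends ${\cal R}$ to
$G$, and $\deg\phi_*{\cal R}=(m-1)^j\deg S$.

Build ${\cal R}$ in $j$ steps, and follow the preimage of a closed set
$\Xi\subset G$ of codimension $c$. At the $i$-th step, the part of the
preimage where $s_i\neq0$ has dimension at most $j-c$, by the count used
in Lemma 3.1. The part where $s_i=0$ is cut out of the previous
preimage by the equation $df({\bf a}_i)=0$. Since $\Sing G$ is finite
and the maps $x^{(i)}$ are finite, this lowers every positive
dimension. It follows that ${\cal R}\cap\phi^{-1}(\Supp B)$ is finite
and that $\phi({\cal R})\subset U$. In the same way, the equations
$f'_i$ cut out on the zero section $S$ a zero-dimensional cycle
$\sum\mu_yy$, of degree $(m-1)^j\deg S$.

Fix one of the points $y$, and choose a local analytic retraction of
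$\PP\times T$ onto $U$. Composing it with $\phi$, we obtain a germ
$\Phi\colon({\cal T},y)\to U$, which coincides with $\phi$ on ${\cal R}$
and on $S$. The $j$ equations $f'_i$ cut $\Phi^{-1}(\Supp B)$ down to a
finite set. So $\Phi^*B$ is a well defined effective cycle of dimension
$j$, and it contains $S$ with coefficient at least $\mult_SB$ (see
[10, Ch.~8 and Sec.~12.4]). Hence the local intersection number of
${\cal R}$ and $B$ at $y$ is
$$
(\dv f'_1\cdots\dv f'_j\cdot\Phi^*B)_y\geq\mu_y\mult_SB.
$$
Summing over $y$ gives the claim. Q.E.D.
\vspace{0.2cm}

Put $\bar Z=\frac12\sigma_*Z^h$ and $\bar Z_0=(\bar Z\circ G)$. The cycle
$\sigma_*Z^v$ is the intersection of the fiber $G$ with a $\QQ$-divisor
on $Q$, so it has zero intersection with the surfaces in $G$. Hence
$(\bar Z\cdot S)=\deg S$ for these surfaces, and $\deg\bar Z_0=m$. Every
threefold in $G$ contains a complete surface that avoids $\Sing G$. So
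Lemma 3.2 gives
\begin{equation}\label{multZ}
\begin{array}{ll}
\mult_S\bar Z\leq1&\mbox{if }S\subset G,\ \dim S\geq2,\\
\mult_S\bar Z_0\leq1&\mbox{if }S\subset G,\ \dim S\geq3.
\end{array}
\end{equation}

\subsection{A linear estimate}

Let $Y=\{z_M=0\}\subset F$ be a general hyperplane section through $o$.
It is normal, $\dim Y=d$, $K_Y=0$ and $h^0(Y,H)=d+2$. It is smooth if
$o\notin\Sing F$.

Let $D\sim_\QQ H$ be effective on $F$. By Lemma 3.1, the ideal
$\JJ(F,D^-)$ is trivial outside a set of dimension at most 1. By (B),
the ideal $\JJ_Y=\JJ(Y,D^-|_Y)$ is trivial outside a finite set. So by
(N) the map
\begin{equation}\label{surj}
H^0(Y,H)\to\OO_{o,Y}/\JJ_Y
\end{equation}
is surjective.

Take $D=\frac1nD_1|_F$. By (R), applied twice, the elements of $\JJ_Y$
lift to functions on $V$ with $v\geq(1-\varepsilon)\theta-\rho$. Now
Lemma 2.2 with $K=\CC(z_M,t)$ gives
\begin{equation}\label{lin}
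c(k,d+2)\,(\theta-\rho)\leq A(y_1,\dots,y_k,z_M,t)-A(z_M,t)
\end{equation}
for all $y_i\in\fm$ that are algebraically independent over $K$.

\subsection{The log canonical threshold of a fiber}

Put $\beta=\frac75$ if $d=5$, and $\beta=\frac32$ otherwise.
\vspace{0.2cm}

{\bf Lemma 3.3.} {\it If $D\sim_\QQ H$ is effective, then the pair
$(F,\frac1\beta D)$ is log canonical at every smooth point $o\in F$.}
\vspace{0.2cm}

{\bf Proof.} By convexity we may assume that $D=\frac1kR$, where
$R\in|kH|$ is prime. Suppose that the claim fails. By inversion of
adjunction, there is a divisorial valuation $\xi$ of $Y$, centered at
$o$, such that $\xi(D|_Y)>\beta A_Y(\xi)$. Then
$\xi(\JJ_Y)>(\beta-1)A_Y(\xi)$. By (\ref{surj}), the colength of $\JJ_Y$
is at most $d+2$. For $d\geq4$ this contradicts Lemma 2.1.

Let $d=3$, so that $m\leq3$. For the rest of this proof $A$ and $w_i$
refer to $\xi$. The monomials $1,y_2,y_3$ and one of $y_1$, $y_2y_3$
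have weight at most $A/2$. So does $y_3^2$ if $A\geq4w_3$, and so does
$y_3^3$ if $A\geq6w_3$.

Suppose that $k=1$. The equation of $R$ lies in the kernel of
(\ref{surj}), so the colength is at most 4. By (\ref{count}) we get
$A<4w_3$, whence $w_1<A/2$. Then $\JJ_Y\subset\fm^2$ by (\ref{izumi}),
and (\ref{surj}) shows that $\sigma$ is unramified at $o$. Thus
$\mult_oR|_Y\leq m\leq3$. This gives $\xi(D|_Y)\leq3w_1<\frac32A$, a
contradiction.

Suppose that $k\geq2$. The colength is at most 5, so $A<6w_3$ and
$\frac59\xi(D|_Y)+w_3>A$. Let $S$ be a general hyperplane section of $Y$
through $o$. It is a smooth surface with $K_S=H$. By inversion of
adjunction, the log canonical threshold of the curve $C=R|_S$ at $o$ is
smaller than $\frac5{9k}$.

The threefold $\sigma(R)$ is not a cone with the vertex $p$, since
otherwise it would lie in the hyperplane $T_pG$. By Bertini's theorem
$C$ is reduced and irreducible. So its Milnor number at $o$ satisfies
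$$
\mu\leq2p_a(C)=2+2mk(k+1)\leq6k^2+6k+2.
$$
By Varchenko's theorem [25, Theorem 6.40], the threshold of a plane
curve is the infimum of the ratios $(a+b)/N$, where $N$ is the order of
its equation for positive weights $a,b$ in some analytic coordinates.
Choose them so that $N/(a+b)>\frac95k$. Then
$$
\mu\geq\frac{(N-a)(N-b)}{ab}\geq\Bigl(\frac{2N}{a+b}-1\Bigr)^2
>\Bigl(\frac{18k}5-1\Bigr)^2.
$$
For $k\geq2$ the two estimates are incompatible. Q.E.D.

\subsection{The vertical cycle}

{\bf Proposition 3.1.} {\it {\rm(i)} If $o\notin\Sing F$, then
$\mult_vZ^v\leq\beta\rho\,\Gamma$.

{\rm(ii)} If $o\in\Sing F$, then}
$$
\mult_vZ^v\leq\Bigl(\frac32(w_1+\dots+w_M)+(w_1\cdots w_M)^{1/M}\Bigr)
\Gamma.
$$

{\bf Proof.} Note that $e(F)=\tau e(V)$. Let $R\in|kH|$ be a component
of $Z^v$. For (i), apply Proposition 2.1 with $y=1$, $b=1$,
$\rho^*=\rho$ and $c<1/(\beta k)$, using Lemma 3.3.

For (ii), take $c<\frac2{3k}$. By Lemma 3.3 and (B), the ideal
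$\JJ(F,cR+\frac13Y)$ is trivial outside a finite set. By (N) with $L=0$
its colength is at most 1, so it contains $\fm\OO_F$. Therefore
$$
c\,\xi(R)<A_F(\xi)+\tfrac23\,\xi(\fm\OO_F)
$$
for all $\xi$ whose center contains $o$. Apply Proposition 2.1 with
$b=\frac23$, a very general $y\in\fm\OO_F$, and
$\rho^*=w_1+\dots+w_M\geq\rho$. We get
$$
e(R)\leq k\bigl(\tfrac32\rho^*e(F)+e(\dv y)\bigr).
$$
Let $\mu=\mult_oF$. The multiplicity of $\fa_j$ on $\dv y$ is a mixed
multiplicity of $\fa_j\OO_F$ and $\fm\OO_F$. Teissier's inequality
[14, Theorem 1.6.7] gives $e(\dv y)^M\leq\mu\,e(F)^{M-1}$. Since
$\tau\geq\mu w_{M+1}$, we have $e(F)\geq\mu/(w_1\cdots w_M)$ by
(\ref{vol}). Thus $e(\dv y)\leq(w_1\cdots w_M)^{1/M}e(F)$. Q.E.D.

\section{The horizontal cycle}

\subsection{A general projection}

In this section $o\notin\Sing F$. Take a general linear form $x_0$ and
general linear forms $x_1,\dots,x_M$ vanishing at $p$, and put
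$z_i=x_i/x_0$. The functions $z_1,\dots,z_M,t$ are local coordinates on
$Q$ at $p$. The functions $z_2,\dots,z_M,t$ are part of a system of
local coordinates on $V$ at $o$, even if $\sigma$ is ramified there.
For $2\leq i\leq M$ put
$$
r_i=A(z_i,\dots,z_M,t)-A(z_{i+1},\dots,z_M,t).
$$
By generality, these are the exponents of the $M-1$ smallest elementary
divisors of the submodule generated by the $dz_i$ in
$\Omega/\langle dt/t\rangle$. Hence $r_2\geq\dots\geq r_M\geq1$. Put
$$
r=r_2+\dots+r_M,\qquad r_1=\rho-r.
$$

Let $\Theta$ be the direct image of $\bar Z$ under the projection to
$\PP^d\times T$ given by $(x_0:x_2:\dots:x_M)$. It is a $\QQ$-divisor of
relative degree $m\leq d$. By Lemma 2.3 (iii),
\begin{equation}\label{hor}
\mult_vZ^h\leq r_1\psi,\qquad\mbox{where }\psi=2v(\Theta).
\end{equation}

\subsection{Fibers of dimension four and five}

{\bf Proposition 4.1.} {\it If $d\leq4$, then
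$\psi\leq2(r+\tau-1+r_d)$.}
\vspace{0.2cm}

{\bf Proof.} We first show that the non log canonical locus of
$(\PP^d\times T,\Theta)$ meets the fiber $t=0$ in dimension at most 1.
It suffices to check that it misses a general linear subspace $\Lambda$
of codimension 2 in that fiber.

The preimage of $\Lambda$ is a general subspace of codimension 2 in
$\PP$, and the center of the projection is a general line in it. This
subspace meets $\Supp\bar Z_0$ in a finite set if $d=3$, and in a
reduced curve if $d=4$. Call {\it special} all points of the finite
set, respectively the singular points of the curve.

A special point $y$ is a general point of one of finitely many fixed
surfaces. No other point of $\Supp\bar Z_0$ has the same image. The
tangent cone of $\bar Z$ at $y$ has dimension $M-1$, so it meets a
general plane in $T_y\PP$ only at the origin. Hence the multiplicity of
$\Theta$ at the image of $y$ is $\mult_y\bar Z$, which is at most 1 by
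(\ref{multZ}). For $d=4$, the support of $\Theta|_\Lambda$ is a general
plane projection of a reduced curve, so at its other points it is
smooth or has a node. The coefficients of $\Theta|_\Lambda$ are at most
1 by (\ref{multZ}), and inversion of adjunction applies. This proves
the claim.

Let $P=\{z_M=0\}\cong\PP^{d-1}\times T$. By (B), the scheme defined by
$\JJ(P,\Theta^-|_P)$ is finite over $T$. By (N) with $L=0$, its ring of
functions is a quotient of $\OO(T)$. By (R), the elements of this ideal
lift to functions with
$$
v\geq(1-\varepsilon)v(\Theta)+1-(r+\tau).
$$
Lemma 2.2 with $K=\CC(z_M,t)$, $y_1=z_d$ and $k=h=1$ shows that the
right-hand side is at most $r_d$. Q.E.D.

\subsection{The system of cones}

In higher dimensions the multiple points of a single projection are
harder to control, so we vary the projection.
\vspace{0.2cm}

{\bf Proposition 4.2.} {\it If $d\geq5$, then}
$$
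4r-\psi\geq2(r_3+\dots+r_{d-2})+4r_d.
$$

{\bf Proof.} {\it Step 1.} Project $\bar Z$ to $\PP^M\times T$ by
$(x_0:\dots:x_M)$. Near the origin of the fiber $t=0$, the image of
$\bar Z_0$ is analytically isomorphic to the germ of $\bar Z_0$ at $p$.
By (\ref{multZ}), it has multiplicity at most 1 there, outside a set of
dimension at most 2.

For a general point ${\bf a}$ of the hyperplane $x_0=0$, let
$\Theta_{\bf a}$ be the fiberwise cone over the image of $\bar Z$ with
the vertex ${\bf a}$. It is a $\QQ$-divisor of relative degree $m$. The
equation of $2n^2\Theta_{\bf a}$, obtained from the Chow form, depends
polynomially on ${\bf a}$. Let ${\cal C}$ be the linear system spanned by
these equations, taken with the coefficient $1/(2n^2)$. At any given
point of the affine chart, a general cone over a cycle of codimension 2
has the same multiplicity as the cycle. So near the origin the pair
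$(\PP^M,{\cal C}|_{t=0})$ is log canonical outside a set of dimension at
most 2.

The system ${\cal C}$ depends only on $x_0$ and on the span of
$x_1,\dots,x_M$. Hence $\Lambda=\{z_d=z_M=t=0\}\cong\PP^{d-1}$ is a
general subspace through the origin with respect to ${\cal C}$. By (B),
the ideal $\JJ(\Lambda,{\cal C}^-|_\Lambda)$ is trivial in a punctured
neighborhood of the origin. Since $m\leq d$, we can apply (N) with
$L=0$. It shows that at the origin this ideal contains the maximal
ideal.

{\it Step 2.} Define a valuation $\tilde v$ of $\CC(z_1,\dots,z_M,t)$ by
$$
\tilde v(\varphi)=\min_j\bigl(v(\partial^j\varphi/\partial z_1^j)
+jr_2\bigr)\quad\mbox{for polynomials }\varphi.
$$
Equivalently, adjoin a variable $s$, take the Gauss extension of $v$
with $v(s)=r_2$, and substitute $z_1+s$ for $z_1$. Then $\tilde v\leq v$
on polynomials, and $\tilde v=v$ on $\CC(z_2,\dots,z_M,t)$.

The module of logarithmic forms of the extension is obtained from
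$\Omega$ by adding the generator $ds/s$. Use it to compute the numbers
$\tilde A(\cdot)$ for $\tilde v$. The largest elementary divisor in
Sec.~4.1 has exponent at least $r_2$, that is,
$A(z_1,\dots,z_M,t)\geq r_2+r+\tau$. Therefore
$$
\tilde A(z_1,\dots,z_M,t)=r_2+r+\tau.
$$
If one of the $z_i$ is omitted, the result is at least $r+\tau$. Indeed,
the term without $ds$ has order at least $r+\tau$, and the term with
$ds$ has order at least $r_2+(r_3+\dots+r_M)+\tau$. By (\ref{wedge}),
every $\partial/\partial z_i$ lowers $\tilde v$ by at most $r_2$.
Together with $\tilde v\leq v$ this gives
$$
\tilde v(\varphi)=\min_\alpha\bigl(v(\partial_z^\alpha\varphi)
+|\alpha|r_2\bigr).
$$
Thus $\tilde v$ does not depend on the choice of a general basis
$z_1,\dots,z_M$ of the given span. Consequently the vertex ${\bf a}$
lying on the $z_1$-axis is general with respect to $\tilde v$. The
equation of $\Theta_{\bf a}$ does not involve $z_1$, so
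$$
\tilde v({\cal C})=\tilde v(\Theta_{\bf a})=v(\Theta)=\psi/2.
$$

{\it Step 3.} Let $K=\CC(z_d,z_M,t)$, with the valuation ring $\OO_K$.
Pull ${\cal C}$ back to the space $\AF^{d-1}_{\OO_K}$ with the
coordinates $z_1,\dots,z_{d-1}$. Its restriction to the closed fiber $S$
is obtained from ${\cal C}|_\Lambda$ by extension of the ground field.
The log discrepancy of $\tilde v$ with respect to
$(\AF^{d-1}_{\OO_K},S)$ is $2r_2+r_3+\dots+r_{d-1}$. By Step 1 and (R),
the coordinate functions on $S$ lift to functions with
$$
\tilde v\geq(1-\varepsilon)\psi/2-(2r_2+r_3+\dots+r_{d-1}).
$$
Lemma 2.2 with $y_1=z_{d-1}$ and $k=h=1$ shows that the right-hand side
is at most $r_{d-1}$. Hence
$\psi\leq4r_2+2(r_3+\dots+r_{d-2})+4r_{d-1}$. Q.E.D.

\section{Exclusion of maximal and supermaximal singularities}

\subsection{Proof of Theorem 3 for $M\geq6$}

Let $o$ be a smooth point of $F$, and $v$ any divisorial valuation
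centered at $o$. Put $\lambda=\theta-\rho$. We claim that
\begin{equation}\label{lc}
\Gamma\geq2\lambda.
\end{equation}
We may assume that $\lambda>0$. By (\ref{basic}), (\ref{hor}) and
Proposition 3.1, we have $\beta\rho\,\Gamma\geq\theta^2-r_1\psi$. On the
other hand,
$$
\theta^2-2\beta\rho\lambda\geq(\rho-(\beta-1)\lambda)^2
\geq4r_1(r-(\beta-1)\lambda).
$$
By Proposition 4.2, it suffices to check that
\begin{equation}\label{need}
4(\beta-1)\lambda\leq2(r_3+\dots+r_{d-2})+4r_d.
\end{equation}
Use (\ref{lin}) for the functions $z_{d-k+1},\dots,z_d$, together with
Lemma 2.1. If $d\geq6$, take $k=d-2$. As $d+2\leq2^{d-3}$, we get
$2\lambda\leq r_3+\dots+r_d$, which implies (\ref{need}). If $d=5$, the
choices $k=1,2$ give $\lambda\leq7r_5$ and
$\lambda\leq\frac32(r_4+r_5)$. Then
$$
\tfrac85\lambda\leq\tfrac4{15}\cdot7r_5+\tfrac43\cdot\tfrac32(r_4+r_5)
\leq2r_3+4r_5.
$$
This proves (\ref{lc}).

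Let $\Sigma$ be the pencil spanned by $D_1,D_2$. If a pair, possibly
with negative coefficients, is not log canonical at a closed point,
then some divisor centered at that point has negative log discrepancy.
So (\ref{lc}) means that $(V,\frac1n\Sigma+(1-\frac\gamma2)F)$ is log
canonical at all smooth points of $F$. Since $\ord_EF\geq1$, Theorem 3
follows for every $E$ whose center is not a singular point of $F$.

Now let the center of $v=\ord_E$ be a point $o\in\Sing F$. Fix an
integer $k\geq\gamma/2$ and put
$$
\Delta=\frac1n\Sigma+\Bigl(k+1-\frac\gamma2\Bigr)F,\qquad
\JJ=\JJ(V,\Delta^-).
$$
We have just seen that $t^k\in\JJ$ at the smooth points of $F$. So the
subsheaf of $\OO_V/\JJ$ generated by $t^k$, which is isomorphic to
$\OO_V/(\JJ:t^k)$, has support finite over $T$. By (N), the
$\OO(T)$-module $H^0(\OO_V/\JJ)$ is cyclic, and hence so are its
submodules. Therefore $\fm\subset(\JJ:t^k)+(t)$ at $o$. But
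$t\in\fm^2$, so $t^k\fm\subset\JJ$. This gives
$v(\fm)+k\tau\geq v(\Delta)-A$, that is,
$$
\theta-a(E)\leq\frac\Gamma2+1+v(\fm)-\tau\leq\frac\Gamma2,
$$
because $\tau\geq2v(\fm)$. Q.E.D.

\subsection{Proof of Theorem 3 for $M=4,5$}

If the center of $E$ has dimension at least 2, then
$\ord_ED_1\leq na(E)$ by Lemma 3.1. If the center is a point, put
$v=\ord_E$ and $\eta=1$.

If the center is a curve $C$, take a general point $o\in C$ and a
function $y$ that restricts to a local parameter of $C$ at $o$. On a
smooth model, $\{y=0\}$ is transversal to $E$ at a general point over
$o$. For an integer $\eta\gg0$, let $v$ be the monomial valuation with
the values $\eta$ and 1 on these two divisors. It is centered at $o$,
and
$$
A=\eta(a(E)+1)+1,\quad \tau=\eta\ord_EF,\quad v(D_i)=\eta\ord_ED_i.
$$
The ideal of $C$ has value at least $\eta$. So the differentials of
regular functions generate a cyclic submodule of
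$\Omega/\varpi^\eta\Omega$. Consequently $w_M\geq\eta$ and
$r_d\geq\eta$.

In both cases $\tau\geq\eta$, and it suffices to prove that
$\Gamma\geq2(\theta-A+\eta)$. For a curve we then divide by $\eta$ and
let $\eta\to\infty$. Put $a=A-\eta$, except that
$a=w_1+\dots+w_M\leq A-1$ if the center of $E$ is a singular point of
$F$. Then $\rho\leq a$. We put $\lambda=\theta-a$, assume that
$\lambda>0$, and prove that $\Gamma\geq2\lambda$.
\vspace{0.2cm}

{\it Case 1: the center of $E$ is a smooth point of $F$.} Here
$a-r_1=r+\tau-1\geq2r_d$. Proposition 4.1 gives $\psi\leq3(a-r_1)$, so
that $r_1\psi\leq\frac34a^2$. By (\ref{basic}), (\ref{hor}) and
Proposition 3.1,
$$
\tfrac32a\Gamma\geq(a+\lambda)^2-\tfrac34a^2
=3a\lambda+(\tfrac12a-\lambda)^2.
$$

{\it Case 2: the center is a curve $C$ that avoids $\Sing F$.} Then
$\sigma(C)$ avoids $\Sing G$. Lemma 3.2 with $j=1$ gives
$\mult_p\sigma_*Z^v\leq2\gamma$. So the direct image of the germ of
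$Z^v$ under $(z_2,\dots,z_M,t)$ is at most $2\gamma\{t=0\}$. By Lemma
2.3 (iii) we get $\mult_vZ^v\leq2r_1\Gamma$. Since
$r-r_d+\tau\geq2\eta$, Proposition 4.1 gives
$\psi\leq4(r+\tau-\eta)=4(a-r_1)$. Therefore
$$
4r_1(a-r_1+\lambda)\leq\theta^2\leq4r_1(a-r_1)+2r_1\Gamma.
$$

{\it Case 3: the center contains a point $o'\in\Sing F$.} Then
$$
\mult_oZ^h\leq\mult_{o'}Z^h\leq\tfrac12\mult_{o'}(Z^h\circ F)
\leq m\leq d.
$$
Put $w=w_1+w_2$ and $s=a-w\geq0$. Put $\kappa=0$ if the center is a
curve, and $\kappa=(w_1\cdots w_M)^{1/M}$ if it is a point. By
(\ref{basic}), Lemma 2.3 (iv) and Proposition 3.1,
$$
(a+\lambda)^2\leq\tfrac d4w^2+(\tfrac32a+\kappa)\Gamma.
$$
So it suffices to show that
$$
\Phi=a^2-\tfrac d4w^2+\lambda^2-\lambda(a+2\kappa)\geq0.
$$

We bound $\lambda\leq\theta-\rho$ by (\ref{lin}), applied to general
local coordinates $y_i$. Choose a basis of $\Omega$ adapted to the
elementary divisors $\varpi^{w_i}$. Among the $k+2$ basis vectors with
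the smallest weights, some $k$ extend to a basis of the quotient of
$\Omega$ by the saturation of $\langle dz_M,dt\rangle$. So the
right-hand side of (\ref{lin}) is at most $w_{M-k}+\dots+w_{M-1}$. By
Lemma 2.1,
$$
\lambda\leq\tfrac32(w_3+w_4)\ \mbox{ if }d=4,\qquad
\lambda\leq5w_3\ \mbox{ if }d=3.
$$

Let $d=4$. Then $s\geq w_3+w_4$, so $\lambda\leq\frac32s$. Also
$5\kappa\leq\frac12w+2s$: for a point this is the inequality of
arithmetic and geometric means for
$\frac12w_1,\frac12w_2,2w_3,2w_4,w_5$. Hence
$$
\Phi\geq w(2s-\tfrac65\lambda)+(s^2-\tfrac95s\lambda+\lambda^2)\geq0.
$$

Let $d=3$. If $\kappa=0$, then $\Phi\geq(\frac12a-\lambda)^2$. Otherwise
$s=w_3+w_4$ and $4\kappa\leq\frac12w+w_3+4w_4$. By homogeneity we may
set $w_3=1$. Then $w\geq2$, $1\leq s\leq2$, $\lambda\leq5$, and
$$
\Phi\geq\tfrac14q+\lambda^2-\lambda L,\qquad
q=w^2+8ws+4s^2,\quad L=\tfrac54w+3s-\tfrac32.
$$
The region $L\leq10$ is the quadrangle with the vertices
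$(w,s)=(2,1)$, $(2,2)$, $(\frac{34}5,1)$, $(\frac{22}5,2)$. The function
$\sqrt q-L$ is concave, and it is positive at these four points. So
$\Phi\geq\frac14(q-L^2)\geq0$ in this region. If $L\geq10$, the lower
bound for $\Phi$ is smallest at $\lambda=5$, where it equals
$$
(\tfrac12w+2s-\tfrac{25}4)^2-3s^2+10s-\tfrac{105}{16}.
$$
This is positive for $1\leq s\leq2$. Q.E.D. for Theorem 3.

\subsection{Proof of Theorem 2}

Suppose that $E$ is a non-canonical divisor of $(F,\frac1n\Sigma)$. By
Lemma 3.1, applied to $F\times T$, its center is a point or a curve. Let
$D_1,D_2\in\Sigma$ be general. The construction of Sec.~5.2, performed
on $F$, gives a number $\eta$ and a valuation $\xi$ centered at a point
$o$, such that
$$
\theta=\tfrac1n\min_i\xi(D_i)>A_F(\xi)-\eta.
$$

Apply Section 4 to the constant family $F\times T$, the divisors
$D_i\times T$, and the valuation
$v(\sum\varphi_jt^j)=\min(\xi(\varphi_j)+j)$. Here $Z^v=0$, $\tau=1$,
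$\rho=A_F(\xi)$ and $r_d\geq\eta$. From $\theta^2\leq r_1\psi$ and
$\theta>r_1+(r-\eta)$ we get
$$
\psi>4(r-\eta).
$$
For $d\geq5$ this contradicts Proposition 4.2. For $d\leq4$,
Proposition 4.1 gives $r-r_d<2\eta$. This is impossible if $d=4$, and
also if $d=3$ and $\eta=1$.

It remains to exclude the case when $M=4$ and the center is a curve
$C$. Put $Z=\frac1{n^2}(D_1\circ D_2)$, $\zeta=\mult_CZ\leq2m$ and
$\nu=\frac1n\mult_C\Sigma$. Let $w_i$ be the weights of $\xi$, so that
$w_3\geq\eta$. By (\ref{izumi}) and Lemma 2.3,
$$
w_1+w_2<\theta\leq\nu w_1,\qquad\theta^2\leq\zeta w_1w_2.
$$
It follows that $\zeta>4$, so that $m=3$ and $l=2$. Moreover, the number
$x=\theta/w_1$ satisfies $x^2<6(x-1)$. Hence
\begin{equation}\label{nu}
\nu>3-\sqrt3>\tfrac54.
\end{equation}

The cycle $\sigma_*Z$ has degree 6. As $\zeta>4$, the map
$C\to\sigma(C)$ is birational. Suppose that $\sigma(C)$ is not a line.
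If it spans a plane, let $b$ be the coefficient of that plane in
$\sigma_*Z$; otherwise put $b=0$. By Lemma 3.2 we have $b\leq2$. A
general secant of $\sigma(C)$ lies in no other component of
$\sigma_*Z$. Intersecting with a general 3-space containing the secant,
we get $2(\zeta-b)\leq6-b$, that is, $\zeta\leq4$. So $\sigma(C)$ is a
line.

Thus $C$ is given by the four linear equations of $\sigma(C)$ and an
equation $u=q(x)$, where $q$ is a quadratic form. Let
$\widetilde F\to F$ be the blow-up of $C$, with the exceptional divisor
$E_C$. Then
$$
H^4=6,\quad H^3E_C=H^2E_C^2=0,\quad HE_C^3=1,\quad
E_C^4=\deg N_{C/F}=-1.
$$
The four linear forms define a subsystem of $|H-E_C|$. They generate an
ideal $J\subset I_C$, and $I_C/J\cong\OO_{C^+}(-2)$, where $C^+$ is the
curve $u=-q(x)$ over $\sigma(C)$. This holds also when $C^+=C$. So the
base scheme of the subsystem is a smooth rational curve $C'$ with
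$(H\cdot C')=1$ and $(E_C\cdot C')=2$.

The differentials of the members of the subsystem generate the twisted
conormal bundle of $C'$, which has rank 3. Hence two general members
meet in a smooth surface $S\supset C'$. By adjunction $K_S=H|_S$, so
$(C')^2=-3$. The strict transform of $\Sigma$, restricted to $S$, has no
fixed curves except possibly $C'$. Therefore, for some $\nu'$,
\begin{align*}
0\leq\bigl((H-\nu E_C)|_S-\nu'C'\bigr)^2
&=6-2\nu-3\nu^2+2\nu'(2\nu-1)-3\nu'^2\\
&\leq\tfrac13(19-10\nu-5\nu^2).
\end{align*}
This contradicts (\ref{nu}). Theorem 2 is proved, and with it Theorem 1.
Q.E.D.

\section*{References}
{\small
\begin{enumerate}
\item Cheltsov I., Double cubics and double quartics. Math. Z. {\bf 253}
(2006), 75--86.

\item Cheltsov I. and Park J., Log canonical thresholds and generalized
Eckardt points. arXiv:math/0003121.

\item Corti A., Singularities of linear systems and 3-fold birational
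geometry. London Math. Soc. Lecture Note Series {\bf 281} (2000),
259--312.

\item Cutkosky S.D., Asymptotic multiplicities. J. Algebra {\bf 442}
(2015), 260--298.

\item de Fernex T., Birationally rigid hypersurfaces. Invent. Math.
{\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.

\item de Fernex T., Ein L. and Musta\c t\u a M., Bounds for log
canonical thresholds with applications to birational rigidity. Math.
Res. Lett. {\bf 10} (2003), 219--236.

\item Eckl T. and Pukhlikov A.V., Effective birational rigidity of Fano
double hypersurfaces. arXiv:1812.10980.

\item Ein L., Lazarsfeld R. and Smith K., Uniform approximation of
Abhyankar valuation ideals in smooth function fields. Amer. J. Math.
{\bf 125} (2003), 409--440.

\item Fulger M. and Lehmann B., Positive cones of dual cycle classes.
Algebraic Geometry {\bf 4} (2017), 1--28.

\item Fulton W., Intersection Theory. Second edition. Springer, 1998.

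\item Iskovskikh V.A., Birational automorphisms of three-dimensional
algebraic varieties. J. Soviet Math. {\bf 13} (1980), 815--868.

\item Koll\'ar J., Effective Nullstellensatz for arbitrary ideals.
J. Eur. Math. Soc. {\bf 1} (1999), 313--337.

\item Krylov I., Okada T. and Paemurru E., Local inequalities for $cA_k$
singularities. arXiv:2508.21676.

\item Lazarsfeld R., Positivity in Algebraic Geometry, I, II. Springer,
2004.

\item Lazarsfeld R. and Musta\c t\u a M., Convex bodies associated to
linear series. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009),
783--835.

\item Pukhlikov A.V., Birational automorphisms of a double space and a
double quadric. Math. USSR Izv. {\bf 32} (1989), 233--243.

\item Pukhlikov A.V., Birational automorphisms of three-dimensional
algebraic varieties with a pencil of del Pezzo surfaces. Izvestiya:
Mathematics {\bf 62} (1998), 115--155.

\item Pukhlikov A.V., Birationally rigid Fano double hypersurfaces.
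Sbornik: Mathematics {\bf 191} (2000), no. 6.

\item Pukhlikov A.V., Birationally rigid Fano hypersurfaces. Izvestiya:
Mathematics {\bf 66} (2002), 1243--1269.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers. I. arXiv:math/0310270.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers. II. arXiv:math/0403211.

\item Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers. III. arXiv:math/0510168.

\item Suzuki F., Birational rigidity of complete intersections.
arXiv:1507.00285.

\item Zhuang Z., Birational superrigidity and K-stability of Fano
complete intersections of index one (with an appendix written jointly
with C. Stibitz). arXiv:1802.08389.

\item Koll\'ar J., Smith K. and Corti A., Rational and Nearly Rational
Varieties. Cambridge University Press, 2004.
\end{enumerate}}

\end{document}
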